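\documentclass{llncs}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\pes}{\textsc{pes}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\lcmu}{\mu\mathcal{L}}
\newcommand{\cause}[1]{\lceil #1 \rceil}
\newcommand{\cons}{\mathrel{\smallfrown}}
\newcommand{\hhpb}{\sim_{\mathit{hhp}}}
\newcommand{\act}[1]{\mathsf{#1}}
\newcommand{\ex}[1]{\langle #1 \rangle}
\newcommand{\on}{\mathsf{on}}
\newcommand{\off}{\mathsf{off}}
\newcommand{\Odd}{\mathit{Odd}}
\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\Reach}{\mathit{Reach}}

\title{No Complete Logic for True Concurrency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  In the interleaving setting there are logics which respect bisimilarity, have a decidable model checking problem, and express every first-order property that respects bisimilarity. We prove that hereditary history preserving (hhp-)bisimilarity admits no such logic, whatever its syntax, on finite safe free-choice nets or on nets labelled over a suitable fixed trace alphabet. For step, pomset and history preserving bisimilarity such logics do exist. The same construction shows that hhp-invariance of first-order sentences is $\Pi^0_2$-complete and, without any complexity assumption, that no logic captures hhp-invariant polynomial time on trace-labelled nets. We also show that the fixpoint logic of Baldan and Crafa has an undecidable model checking problem and nevertheless misses an invariant first-order property.
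\end{abstract}

\section{Introduction}

A logic can match a behavioural equivalence in two senses. In the weaker sense, it \emph{characterises} the equivalence: two systems satisfy the same formulae exactly when they are equivalent. Many logics of very different power do this for one and the same equivalence. In the stronger sense, it is \emph{expressively complete}: it defines all the properties of some standard kind which respect the equivalence.

It is completeness that singles out the canonical logics of the interleaving world. Modal logic is the bisimulation invariant part of first-order logic~\cite{vB}. In the same way, CTL$^*$ corresponds to monadic path logic~\cite{MR}, the $\mu$-calculus to monadic second-order logic~\cite{JW}, and the polyadic $\mu$-calculus to polynomial time~\cite{Otto}. Each of them can be model checked on finite-state systems.

For true concurrency, the weaker question has been answered. Baldan and Crafa~\cite{BC} gave a logic $\lc$ which characterises hereditary history preserving (hhp-)bisimilarity~\cite{Bed,JNW}, the finest equivalence of the spectrum of~\cite{vGG}. It has fragments for step, pomset and history preserving (hp-)bisimilarity, and an extension $\lcmu$ with recursion. Other logics for hhp-bisimilarity appear in~\cite{NC,PU,BC2,BEM}. The conclusions of~\cite{BC} ask how such logics compare in expressiveness and how far model checking remains decidable. The best possible answer would be a logic for hhp-bisimilarity which is both decidable and complete.

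There are grounds for expecting one. Although hhp-bisimilarity is undecidable on finite safe nets~\cite{JNS}, first-order logic over the event structures of these nets is decidable~\cite{Mad}. Hence so is $\lc$, which translates into first-order logic because a formula executes only boundedly many events. Every single invariant first-order property can thus be checked, and it only remains to find an invariant language containing all of them.

In this paper we prove that there is no such language (Theorem~\ref{th:main}).
\begin{quote}
  \emph{On finite safe free-choice nets, every hhp-invariant logic with decidable model checking fails to express some hhp-invariant first-order property. The same holds on the finite safe nets labelled over a certain fixed trace alphabet.}
\end{quote}
Here a logic is any recursively enumerable set of sentences with any semantics. It may have backward modalities, fixpoints or higher-order quantifiers, and it need not be contained in first-order logic. For the other equivalences considered in~\cite{BC} a decidable and complete logic exists, so the dividing line falls between hp- and hhp-bisimilarity. We also prove that no logic captures hhp-invariant polynomial time on trace-labelled nets (Theorem~\ref{th:ptime}).

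As usual, invariance is relative to the class of models under consideration. Our proof covers classes of nets in which a choice between equally labelled initial actions is local, a condition met by the two classes above. It does not settle the case of the class of all safe nets.

The proof rests on two $7\times 7$ tables of bits, the incidence table of the Fano plane and its complement. Rows and columns are selected by two independent nondeterministic choices. First-order logic tells the tables apart by comparing three columns, but a bisimulation never sees two columns together. We attach a table to each snapshot of a counter machine, in such a way that forward and backward moves carry it along the computation. In a halting snapshot the columns receive visible names, and the difference becomes observable. Consequently a first-order sentence about the initial table is invariant exactly when the machine halts on all inputs. A diagonal argument completes the proof.

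Section~\ref{se:back} fixes the models and the equivalences, and Section~\ref{se:logics} defines expressive completeness. Section~\ref{se:nets} builds the nets, and Section~\ref{se:sentence} the sentences which separate them. The main theorems are derived in Section~\ref{se:main}. Section~\ref{se:mu} shows that $\lcmu$ is neither decidable nor complete. Related work and open problems are discussed in Section~\ref{se:conclude}.

\section{Background}
\label{se:back}

This section recalls event structures and history preserving bisimilarities, and identifies two fragments of first-order logic which respect them.

\subsection{Event structures and nets}

\begin{definition}[prime event structure]
  A \emph{prime event structure} (\pes) $\E=\langle E,\le,\#,\lambda\rangle$ consists of a countable set of events, a partial order $\le$ in which each event has finitely many predecessors, a symmetric and irreflexive conflict relation $\#$ such that $e\,\#\,e'\le e''$ implies $e\,\#\,e''$, and a labelling $\lambda$.
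\end{definition}

We write $\cause{X}$ for the downward closure of a set or tuple of events, and call $\cause{e}$ the \emph{history} of $e$. Events are \emph{consistent}, $e\cons e'$, if they are not in conflict, and \emph{concurrent}, $e\parallel e'$, if they are moreover incomparable. A \emph{configuration} is a finite, downward closed set of pairwise consistent events. A conflict $e\,\#\,e'$ is \emph{minimal} if no other pair in $\cause{e}\times\cause{e'}$ is in conflict.

By a \emph{net} we mean a finite, labelled, safe Petri net whose transitions have nonempty presets. Notions defined for \pes s apply to a net through its unfolding~\cite{NPW}. A net is \emph{free-choice} if any two presets are equal or disjoint.

\begin{definition}[trace-labelled, local]
  \label{de:local}
  A \emph{trace alphabet} $(\Sigma,I)$ is a finite set with a symmetric and irreflexive independence relation. A {\pes} with labels in $\Sigma$ is \emph{trace-labelled} over $(\Sigma,I)$ if concurrent events have independent labels, while events related by immediate causality or by minimal conflict have dependent labels.

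  A {\pes} is \emph{local} if any two $\le$-minimal events which have the same label and are in conflict are concurrent with the same events.
\end{definition}

Trace-labelled structures may be nondeterministic. They include the behaviours of nondeterministic asynchronous automata~\cite{Zie}.

\begin{lemma}[locality]
  \label{le:local}
  Free-choice nets and trace-labelled \pes s are local.
\end{lemma}

\begin{proof}
  Let $e\,\#\,e'$ be minimal events with the same label, and suppose that $g$ is concurrent with $e$ but not with $e'$. We cannot have $e'\le g$, which would give $e\,\#\,g$, nor $g<e'$. Hence $e'\,\#\,g$. Take a minimal $g'\le g$ with $e'\,\#\,g'$. This conflict is minimal, and $g'\parallel e$ because $e$ is a minimal event concurrent with $g$.

  In a trace-labelled {\pes}, $\lambda(g')$ would be both dependent on and independent of $\lambda(e)=\lambda(e')$. In a net, the transitions of two events in minimal conflict share an input place. If the net is free-choice, the transitions of $e$, $e'$ and $g'$ thus have the same preset. By safety, this contradicts $g'\parallel e$. \qed
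\end{proof}

\subsection{Bisimilarities and first-order logic}

\begin{definition}[hp- and hhp-bisimilarity]
  An \emph{hp-bisimulation} between $\E$ and $\E'$ is a set $R$ of triples $(C,f,C')$, where $f$ is an isomorphism of labelled posets between configurations $C$ of $\E$ and $C'$ of $\E'$. It must contain the empty triple. Moreover, if $(C,f,C')\in R$ and $C\cup\{e\}$ is a configuration with $e\notin C$, then $(C\cup\{e\},f[e\mapsto e'],C'\cup\{e'\})\in R$ for some $e'$, and symmetrically.

  It is an \emph{hhp-bisimulation} if it is also closed under restricting $f$ to smaller configurations. We write $\E\hhpb\E'$ when an hhp-bisimulation exists.
\end{definition}

Interleaving, step, pomset and hp-bisimilarity are decidable on nets~\cite{Vog,JM}. For hhp-bisimilarity, inequivalence is recursively enumerable, since the corresponding game with single forward and backward moves~\cite{NC} is computable and finitely branching.

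First-order (FO) formulae are interpreted over the events of a {\pes}. Their atoms are $x=y$, $x\le y$, $x\,\#\,y$ and label tests.

\begin{theorem}[Madhusudan~\cite{Mad}]
  \label{th:mad}
  Given a net and an FO sentence, it is decidable whether the unfolding of the net satisfies the sentence.
\end{theorem}

We abbreviate $\exists y\,(\bigwedge_i y\cons x_i\land\psi)$ to $\exists y\cons\vec x.\,\psi$.

\begin{definition}[forward and guarded formulae]
  The \emph{guarded} formulae with scope $\vec x$ are the Boolean combinations of atoms over $\vec x$ and of formulae $\exists y\cons\vec z.\,\psi$, where $\vec z\subseteq\vec x$ and $\psi$ is guarded with scope $\vec z y$. The \emph{forward} formulae are defined in the same way, but always with $\vec z=\vec x$.
\end{definition}

\begin{lemma}[transfer]
  \label{le:transfer}
  Let $R$ be an hp-bisimulation between $\E$ and $\E'$ and let $(\cause{\vec e},f,C')\in R$. Suppose that $\varphi$ is forward, or that $\varphi$ is guarded and $R$ is an hhp-bisimulation. Then $\E\models\varphi(\vec e)$ iff $\E'\models\varphi(f(\vec e))$. In particular, forward sentences are hp-invariant and guarded sentences are hhp-invariant.
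\end{lemma}

\begin{proof}
  Since $C'=\cause{f(\vec e)}$, the statement is symmetric. We use induction on $\varphi$. Atoms are preserved because $f$ is an isomorphism and configurations contain no conflicts. Boolean connectives are immediate.

  Let $g$ be a witness for $\exists y\cons\vec z.\,\psi$, and let $\vec d$ be the values of $\vec z$. The restriction of $f$ to $\cause{\vec d}$ is in $R$; in the forward case it is $f$ itself. The set $\cause{\vec d g}$ is a configuration. Adding its missing events one at a time, in causal order, we extend the restriction to a triple of $R$ with domain $\cause{\vec d g}$. By induction, the image of $g$ is a witness in $\E'$. \qed
\end{proof}

\section{Expressively complete logics}
\label{se:logics}

We adopt a liberal notion of logic, in the style of Gurevich~\cite{Gur}.

\begin{definition}[logic]
  Let $\K$ be a class of nets and $\approx$ an equivalence. A \emph{logic} over $\K$ is a recursively enumerable set of sentences together with a satisfaction relation between nets in $\K$ and sentences. It is
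  \begin{itemize}
  \item \emph{decidable} if an algorithm, given a net in $\K$ and a sentence, decides satisfaction;
  \item \emph{$\approx$-invariant} if equivalent nets in $\K$ satisfy the same sentences;
  \item \emph{complete} for $\approx$ if every FO sentence which is $\approx$-invariant on $\K$ is equivalent on $\K$ to some sentence of the logic.
  \end{itemize}
\end{definition}

No closure properties are assumed, and the translation from FO need not be computable. Completeness with respect to a stronger yardstick, such as monadic second-order logic, implies completeness in this sense.

\begin{proposition}
  \label{pr:canon}
  Let $\K$ be a recursively enumerable class of nets. Every equivalence $\approx$ has an invariant and complete logic over $\K$, which is decidable if $\approx$ is.
\end{proposition}

\begin{proof}
  Let $N^\approx$ be the first net equivalent to $N$ in a fixed enumeration of $\K$. Take the FO sentences, and declare that $N$ satisfies $\varphi$ when $N^\approx\models\varphi$. This logic is invariant, and invariant sentences keep their usual meaning. If $\approx$ is decidable then $N^\approx$ is computable, and Theorem~\ref{th:mad} applies. \qed
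\end{proof}

For hhp-bisimilarity, any two of the three requirements can therefore be met. The logic above is invariant and complete, FO is decidable and complete, and the guarded sentences are decidable and invariant.

\section{A family of nets}
\label{se:nets}

With each program $m$ and input $n$ we associate two nets, which are hhp-bisimilar if $m$ diverges on $n$.

\subsection{A universal machine and the Fano plane}

Fix a deterministic counter machine $U$ with $r\ge2$ counters which is universal in the following sense~\cite{Min}. A \emph{snapshot} is a tuple $v=(q,v_1,\dots,v_r)$ of a control state and counter values. Started in
\[ v_{m,n}=(q_0,m,n,0,\dots,0), \]
$U$ halts iff the $m$-th program of a standard enumeration halts on input $n$.

A snapshot with a halting control state has no successor. Any other snapshot $v$ has a unique successor $v'$, written $v\to v'$. The instruction applied depends only on $q$ and on which counters are zero, and it changes each counter by at most one. By adding a fresh initial state and a parity bit, we may assume that $q_0$ is never re-entered and that the control graph is bipartite.

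A snapshot is \emph{terminating} if $U$ halts from it. By determinism, if $v\to v'$ then $v$ is terminating iff $v'$ is.

The \emph{kind} $\kappa(v)$ records the control state and, for each counter, its residue modulo $3$ and whether it is zero. There are finitely many kinds. Two kinds are \emph{adjacent} if they are the kinds of some snapshot and of its successor.

The \emph{lines} of the Fano plane are the sets $L_\delta=\{\delta,\delta+1,\delta+3\}\subseteq\Z_7$, for $\delta\in\Z_7$. Each point lies on three lines, and two distinct lines share exactly one point. It follows that:
\begin{enumerate}
\item[(F1)] for any two distinct lines, all four patterns of membership are realised by points;
\item[(F2)] for any point and any line, there is another line which contains the point, and another which does not.
\end{enumerate}

\subsection{The event structures}

We present event structures by \emph{cells}, as is customary for confusion-free behaviour~\cite{NPW}. A cell has a finite set of values, and an event is a pair of a cell and one of its values. A cell with a single value is identified with its event. Each cell has a finite list of events as \emph{prerequisites}. Causality is generated by placing the prerequisites of a cell below all its events. Two events are in conflict when their histories assign different values to some cell.

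\begin{definition}[the structures $\E^j_{m,n}$]
  For $m,n\in\mathbb N$ and $j\in\{0,1\}$, the {\pes} $\E^j_{m,n}$ has the following cells.
  \begin{itemize}
  \item Two cells $A$ and $B$ with values in $\Z_7$ and no prerequisites. Their events are labelled $\act a$ and $\act b$, respectively.

  \item For each counter $c$, single-valued \emph{steps} $X^c_i$ $(i\ge1)$ and \emph{switches} $Y^c_i$ $(i\ge0)$ with values $\on$ and $\off$. The cells $X^c_1$ and $Y^c_0$ have no prerequisites. Otherwise $X^c_i$ requires $X^c_{i-1}$ and $(Y^c_{i-2},\off)$, and $Y^c_i$ requires $X^c_i$. The labels are $(\mathsf{step},c,i\bmod 3)$ and $(\mathsf{switch},c,i\bmod3)$.

  \item For each unordered pair of distinct, non-adjacent kinds, an \emph{arbiter} with these two kinds as values and no prerequisites. Its events are labelled by the pair.

  \item A \emph{head cell} $H_v$ for $v=v_{m,n}$ and for each snapshot $v$ whose control state is not $q_0$. Its values are the triples $(\varepsilon,\delta,\gamma)\in\Z_2\times\Z_7\times\Z_7$, except that for $v=v_{m,n}$ only the triples with $\varepsilon=j$ are present. It requires $(Y^c_{v_c},\on)$ for every $c$, and the value $\kappa(v)$ of every arbiter which has this value. Its events, called \emph{heads}, are labelled $\kappa(v)$.

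  \item For all $\alpha,\beta\in\Z_7$ and each head $h=(H_v,(\varepsilon,\delta,\gamma))$, a single-valued \emph{probe} which requires $(A,\alpha)$, $(B,\beta)$ and $h$. Its label consists of $\kappa(v)$, a \emph{bit} and a \emph{name}. The bit is
    \[ [\alpha-\beta\in L_\delta]+\varepsilon \pmod 2, \]
    where $[\cdot]$ denotes the truth value. The name is $\beta-\gamma$ if the control state of $v$ is halting, and $0$ otherwise.
  \end{itemize}
\end{definition}

The strict causes of $(Y^c_i,\on)$ are $X^c_1,\dots,X^c_i$ and the events $(Y^c_k,\off)$ with $k\le i-2$. Hence no history assigns two values to a cell, and we do obtain a {\pes}. All labels come from a finite set $\Sigma$ which depends only on $U$.

\begin{lemma}[consistent heads]
  \label{le:heads}
  Heads in distinct cells $H_v$ and $H_w$ are consistent iff $v\to w$ or $w\to v$. A configuration contains at most two heads.
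\end{lemma}

\begin{proof}
  The events $(Y^c_i,\on)$ and $(Y^c_k,\on)$ are consistent iff $|i-k|\le1$. Thus the heads are consistent iff $|v_c-w_c|\le1$ for all $c$ and their kinds are equal or adjacent. This holds if $v\to w$ or $w\to v$.

  Conversely, a difference in $\{-1,0,1\}$ is determined by its residue modulo $3$. Equal kinds would therefore give $v=w$. Since a kind determines the instruction to be applied, adjacent kinds give $v\to w$ or $w\to v$. Finally, three consistent heads would yield a triangle in the bipartite control graph. \qed
\end{proof}

\begin{lemma}[finite nets]
  \label{le:nets}
  There is an independence relation $I$ on $\Sigma$ such that every $\E^j_{m,n}$ is trace-labelled over $(\Sigma,I)$. Moreover $\E^j_{m,n}$ is the unfolding of a free-choice net $N^j_{m,n}$ which, together with its reachability graph, can be computed in time polynomial in $m+n$.
\end{lemma}

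The net is obtained by folding large indices modulo $3$. The verification is in Appendix~\ref{app:nets}.

\subsection{Diverging computations}

\begin{proposition}
  \label{pr:bisim}
  If program $m$ diverges on input $n$, then $\E^0_{m,n}\hhpb\E^1_{m,n}$.
\end{proposition}

\begin{proof}
  The \emph{data} of a configuration are the value $\alpha$ of $A$, the value $\beta$ of $B$ and the values $(\varepsilon,\delta,\gamma)$ of its heads, as far as these events are present. Its \emph{skeleton} is obtained by erasing the data: such events are replaced by their cells, and a probe is recorded only by the cell of its head. The ways in which the skeleton can be extended do not depend on the data, and a new event which carries data may take any value of its cell.

  Let $C$ and $C'$ be configurations of $\E^0_{m,n}$ and $\E^1_{m,n}$ with the same skeleton. The evident bijection $f:C\to C'$ preserves and reflects the order, and preserves all labels except possibly those of probes. We use primes for the data of $C'$, and regard conditions on absent data as true. Put $(C,f,C')$ in $R$ if one of the following holds.
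  \begin{enumerate}
  \item[(T)] All heads belong to terminating snapshots, and there are $s,t\in\Z_7$ such that $\alpha'=\alpha+s$, $\beta'=\beta+t$ and, for every head,
    \[ (\varepsilon',\delta',\gamma')=(\varepsilon,\ \delta+s-t,\ \gamma+t). \]
  \item[(N)] All heads belong to non-terminating snapshots and, for every head,
    \[ \varepsilon'=\varepsilon+1 \qquad\text{and}\qquad \alpha-\beta\in L_\delta \iff \alpha'-\beta'\notin L_{\delta'}. \]
    Moreover, if there are two heads, then $\delta_1=\delta_2$ iff $\delta_1'=\delta_2'$.
  \end{enumerate}
  In the absence of heads, both conditions hold for all data.

  Each condition ensures that $f$ preserves the labels of probes. Under (T), the quantities $\alpha-\beta-\delta$, $\beta-\gamma$ and $\varepsilon$ are unchanged. Under (N), both summands of the bit are flipped and all names are $0$. Both conditions are inherited by smaller configurations.

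  It remains to match an extension of $C$ by an event $e$; extensions of $C'$ are symmetric. If $e$ carries no data, we add the corresponding event to $C'$.

  Let $e$ be an event of $A$ or $B$. Under (T), we shift its value by $s$ or $t$. Under (N), any value will do if the other of the two cells has no event in $C$. Otherwise, choosing the new value amounts to choosing the point $\alpha'-\beta'$ freely, and its membership in at most two lines is prescribed. If these lines coincide, so do the lines in $C$, and the prescriptions agree. If they differ, we use (F1).

  Let $e$ be a head with value $(\varepsilon,\delta,\gamma)$. By Lemma~\ref{le:heads}, $C$ contains at most one head, and its snapshot is terminating iff that of $e$ is. If the snapshot of $e$ is terminating, then (T) holds and dictates the answer. This answer is available, because $v_{m,n}$ is not terminating.

  Otherwise (N) holds. We take $\varepsilon'=\varepsilon+1$, which is available also in the cell of $v_{m,n}$, and any $\gamma'$. If $C$ has a head with $\delta_1=\delta$, we take $\delta'=\delta_1'$. If not, we need a line other than $L_{\delta_1'}$ for which membership of $\alpha'-\beta'$ is prescribed, and (F2) provides one. \qed
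\end{proof}

\section{A first-order sentence}
\label{se:sentence}

We next define a sentence $\varphi_m$ which separates $\E^0_{m,n}$ from $\E^1_{m,n}$ for every $n$. Its invariance has to be proved on arbitrary local structures, so the sentence begins by requiring that part of the construction which the proof needs.

In any {\pes}, we speak of steps, heads and probes, and of the bit and name of a probe, according to labels. A head is \emph{initial} or \emph{halting} according to the control state in its label. The variables $a$, $b$ and $h$ range over $\act a$-events, $\act b$-events and heads. A \emph{probe of} $(a,b,h)$ is a probe above all three events. Let $S_c(h)$ be the set of steps of counter $c$ below $h$. The snapshot $v(h)$ has the control state of $h$ and the counter values $|S_c(h)|$.

\begin{definition}[the sentence $\theta_m$]
  \label{de:theta}
  In this definition, every quantifier is restricted to events consistent with all the events in scope. The formula $\Succ(h,h')$ states that $h$ is not halting and that:
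  \begin{itemize}
  \item the instruction selected by the control state of $h$ and by the emptiness of the sets $S_c(h)$ leads to the control state of $h'$;
  \item each $S_c(h')$ equals $S_c(h)$, or arises from it by adding or removing one event, as that instruction prescribes;
  \item for all $a,b$, some probe of $(a,b,h)$ and some probe of $(a,b,h')$ have the same bit.
  \end{itemize}
  The sentence $\theta_m$ is the conjunction of the following statements.
  \begin{enumerate}
  \item[(G1)] All $\act a$-events and $\act b$-events are minimal. No two distinct $\act a$-events, and no two distinct $\act b$-events, are consistent. Every $a$ is concurrent with some $b$. Every $h$ is concurrent with some $a$ and with some $b$.
  \item[(G2)] For all $h,a,b$ there is a probe of $(a,b,h)$, and all such probes have the same label.
  \item[(G3)] If $h$ is initial, then $|S_1(h)|=m$ and $S_c(h)=\emptyset$ for $c>2$.
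  \item[(G4)] If $h$ is not halting, then $\Succ(h,h')$ for some $h'$.
  \item[(G5)] Let $h$ be halting. For each $b$, the probes of $(a,b,h)$ have the same name for all $a$. For each $a$ and each name $\nu$, the probes of $(a,b,h)$ with name $\nu$ have the same bit for all $b$.
  \end{enumerate}
\end{definition}

Statements that certain probes all have the same label, name or bit are written as finite disjunctions over the common value. Thus two conflicting events are never in scope together, and $\theta_m$ and $\Succ$ are forward formulae.

\begin{definition}[the sentence $\varphi_m$]
  Let $T_h(a,b)\in\Z_2$ be $1$ iff some probe of $(a,b,h)$ has bit $1$. We call $T_h$ the \emph{table} of $h$. With unrestricted quantifiers, define
  \begin{align*}
    \Odd(h) &\ =\ \exists b_1\,\exists b_2\,\exists b_3\,\forall a.\ \ T_h(a,b_1)+T_h(a,b_2)+T_h(a,b_3)=1,\\
    \varphi_m &\ =\ \theta_m\ \land\ \exists h\,(h\text{ is initial}\land\Odd(h)).
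  \end{align*}
\end{definition}

This is an FO sentence, computable from $m$.

\begin{lemma}[separation]
  \label{le:sep}
  For all $m$ and $n$, we have $\E^0_{m,n}\models\varphi_m$ and $\E^1_{m,n}\models\theta_m\land\neg\varphi_m$.
\end{lemma}

\begin{proof}
  Conditions (G1)--(G3) hold by construction. For (G4), let $h$ be in $H_v$ with $v\to w$. The control state of $w$ is not $q_0$, so $H_w$ has a head $h'$ with the same value as $h$. It is consistent with $h$ by Lemma~\ref{le:heads}, and $\Succ(h,h')$ holds. For (G5), the name $\beta-\gamma$ is independent of $\alpha$ and determines $\beta$.

  Consider an initial head. For $j=0$, the columns of its table are the characteristic vectors of the seven lines. The three lines through a point cover that point three times and every other point once, so $\Odd$ holds. For $j=1$, every column has four ones. A sum of columns then has an even number of ones, so it cannot have seven. \qed
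\end{proof}

We now show that $\Odd$ can be tested by guarded formulae, by following the computation to its end. Let $\Reach_0(h)$ state that $h$ is halting and that, for some names $\nu_1,\nu_2,\nu_3\in\Z_7$:
\begin{itemize}
\item each $\nu_i$ is the name of a probe of $(a,b,h)$ for some $a,b$;
\item for every $a$, there is an odd number of indices $i$ such that, for some $b$, a probe of $(a,b,h)$ has name $\nu_i$ and bit $1$.
\end{itemize}
Here quantifiers over events are restricted as in Definition~\ref{de:theta}. Further, let
\[ \Reach_{\ell+1}(h)\ =\ \exists h'\cons h.\ \big(\Succ(h,h')\land\Reach_\ell(h')\big). \]
These formulae are guarded. They are not all forward, since $\Reach_\ell(h')$ forgets $h$.

\begin{lemma}[tables]
  \label{le:tables}
  In a local {\pes} satisfying $\theta_m$:
  \begin{enumerate}
  \item if $h\cons h'$ and $\Succ(h,h')$, then $v(h)\to v(h')$ and $T_h=T_{h'}$;
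  \item if $h$ is halting, then $\Odd(h)$ iff $\Reach_0(h)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By (G1) and locality, all $\act a$-events are concurrent with the same events, and likewise all $\act b$-events. Using (G1) again, every $a$ is concurrent with every $b$, and both are concurrent with every head. The restrictions on the quantifiers over $a$ and $b$ in (G2), (G5), $\Succ$ and $\Reach_0$ are therefore vacuous. By (G2), every triple $(a,b,h)$ has probes, and they all have the same name and the bit $T_h(a,b)$. The first item now follows from the definition of $\Succ$.

  Let $h$ be halting. By (G5), each $b$ has a unique name at $h$, and $T_h(a,b)$ depends only on $a$ and on this name. Choosing three $\act b$-events thus amounts to choosing three names which are in use. This proves the second item. \qed
\end{proof}

\begin{proposition}
  \label{pr:inv}
  If program $m$ halts on every input, then $\varphi_m$ is hhp-invariant on the class of all local \pes s.
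\end{proposition}

\begin{proof}
  Let $\E\hhpb\E'$ be local, with $\E\models\varphi_m$. Take an initial head $h_0$ of $\E$ satisfying $\Odd$. By (G3), $v(h_0)=v_{m,n}$ for some $n$. By (G4) we can choose heads $h_1,h_2,\dots$ with $h_i\cons h_{i+1}$ and $\Succ(h_i,h_{i+1})$, for as long as $h_i$ is not halting. By Lemma~\ref{le:tables}(1), their snapshots follow the computation of $U$, so the sequence ends in a halting head $h_\ell$, and all their tables are equal. Thus $\Odd(h_\ell)$ holds, hence $\Reach_0(h_\ell)$, hence $\Reach_\ell(h_0)$.

  So $\E$ satisfies the guarded sentence $\theta_m\land\exists h\,(h\text{ is initial}\land\Reach_\ell(h))$. By Lemma~\ref{le:transfer}, so does $\E'$. By Lemma~\ref{le:tables} applied to $\E'$, some initial head of $\E'$ has the same table as a halting head satisfying $\Odd$. Therefore $\E'\models\varphi_m$. \qed
\end{proof}

\section{No logic is complete for hhp-bisimilarity}
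\label{se:main}

Call a class of nets \emph{admissible} if it consists of local nets and contains all the nets $N^j_{m,n}$. By Lemmas~\ref{le:local} and~\ref{le:nets}, three examples are the free-choice nets, the nets trace-labelled over $(\Sigma,I)$, and all local nets. Membership in each of these classes is decidable, in the last two cases by Theorem~\ref{th:mad}.

\subsection{First-order properties}

\begin{lemma}[diagonalisation]
  \label{le:diag}
  For every decidable and hhp-invariant logic over an admissible class, there is a program $m$ which halts on every input and has the following property. For each sentence $\psi$ of the logic there is an $n$ such that $N^0_{m,n}$ and $N^1_{m,n}$ agree on $\psi$.
\end{lemma}

\begin{proof}
  We may assume that there is at least one sentence. Let $\psi_0,\psi_1,\dots$ be a computable enumeration of the sentences. By Kleene's recursion theorem there is a program $m$ which, on input $n$, constructs $N^0_{m,n}$ and $N^1_{m,n}$ and evaluates $\psi_n$ on both. It halts if the answers agree, and loops otherwise.

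  If $m$ diverged on some $n$, the two nets would be hhp-bisimilar by Proposition~\ref{pr:bisim}. By invariance the answers would agree, and $m$ would halt. Hence $m$ halts on every $n$, which means that the answers always agree. \qed
\end{proof}

\begin{theorem}[no complete logic]
  \label{th:main}
  No logic over an admissible class $\K$ is at once decidable, hhp-invariant and complete for hhp-bisimilarity. More precisely, for every decidable and hhp-invariant logic over $\K$ there is an FO sentence, hhp-invariant on all local \pes s, which is not equivalent on $\K$ to any sentence of the logic.
\end{theorem}

\begin{proof}
  Take $m$ as in Lemma~\ref{le:diag}. The sentence $\varphi_m$ is invariant by Proposition~\ref{pr:inv}. By Lemma~\ref{le:sep} it separates $N^0_{m,n}$ from $N^1_{m,n}$ for every $n$, which no sentence of the logic does. \qed
\end{proof}

With Proposition~\ref{pr:canon}, this settles the question for all the equivalences studied in~\cite{BC}.

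\begin{corollary}[the spectrum]
  Let $\K$ be a decidable admissible class. Among interleaving, step, pomset, hp- and hhp-bisimilarity, the last is the only one without a decidable, invariant and complete logic over $\K$.
\end{corollary}

The construction also excludes any syntactic description of the invariant sentences in the manner of van Benthem's theorem.

\begin{corollary}[invariant sentences]
  Let $\K$ be a decidable admissible class. The set of FO sentences which are hhp-invariant on $\K$ is $\Pi^0_2$-complete. It has no recursively enumerable subset which represents all its members up to equivalence on $\K$.
\end{corollary}

\begin{proof}
  A sentence is invariant iff any two nets in $\K$ agree on it or are inequivalent. Agreement is decidable and inequivalence is recursively enumerable, so this condition is $\Pi^0_2$. By Propositions~\ref{pr:bisim} and~\ref{pr:inv} and Lemma~\ref{le:sep}, $\varphi_m$ is invariant iff program $m$ is total, and totality is $\Pi^0_2$-complete. By Theorem~\ref{th:mad}, a subset as described would be a logic contradicting Theorem~\ref{th:main}. \qed
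\end{proof}

\subsection{Polynomial time properties}

Otto's theorem~\cite{Otto} concerns explicitly given state spaces. Accordingly, call a property of the nets in a class \emph{polynomial} if it can be decided, on that class, in time polynomial in the size of the net and of its reachability graph. A logic capturing the invariant polynomial properties, in the sense of~\cite{Gur}, would in particular be decidable and invariant and would express all of them.

\begin{theorem}[no logic for polynomial time]
  \label{th:ptime}
  Over the nets trace-labelled over $(\Sigma,I)$, no decidable and hhp-invariant logic expresses all hhp-invariant polynomial properties.
\end{theorem}

\begin{proof}
  Given such a logic, take $m$ as in Lemma~\ref{le:diag}. Let $P$ be the property of satisfying $\varphi_m$ and being interleaving bisimilar to $N^j_{m,n}$ for some $n$ and $j$. It is hhp-invariant by Proposition~\ref{pr:inv}. It separates $N^0_{m,n}$ from $N^1_{m,n}$ for all $n$, so the logic does not express it. We show that it is polynomial.

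  Let $N$ have $M$ reachable markings. If it can fire an initial head, it can do so after fewer than $M$ transitions, whereas $N^j_{m,n}$ needs at least $n$. So only $n<M$ need be tried. By Lemma~\ref{le:nets}, and since bisimilarity of finite graphs is decidable in polynomial time, we can test in polynomial time whether $N$ is bisimilar to some $N'=N^j_{m,n}$. If not, we reject.

  In a trace-labelled {\pes}, the causal order on the events of a firing sequence is determined by the labels: it is the transitive closure of the relation ``occurs earlier and has a dependent label''. Hence the pairs of firing sequences matched by a bisimulation yield an hp-bisimulation between $N$ and $N'$. As $\theta_m$ is forward, $N\models\theta_m$ by Lemmas~\ref{le:transfer} and~\ref{le:sep}. It remains to evaluate $\Odd$ on the initial heads of $N$.

  The histories of the initial heads of $N'$ are all isomorphic. Let $w$ be the label sequence of a linearisation of one of them; its length is $O(m+n+1)$. By hp-bisimilarity, the history of every initial head of $N$ has a linearisation labelled $w$. Conversely, since labels determine the order, every firing sequence of $N$ labelled $w$ forms such a history. The markings reached by these histories can thus be computed by propagating a set of markings along $w$.

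  Fix such a marking, reached by $\cause h$. The $\act a$- and $\act b$-events of $N$ are minimal, so they correspond to initially enabled transitions. As in Lemma~\ref{le:tables}, each $\cause h\cup\{a,b\}$ is a configuration. A matching configuration of $N'$ enables exactly one probe, and this probe lies above the images of $a$, $b$ and $h$. So $\cause h\cup\{a,b\}$ enables some probe, and every probe it enables is a probe of $(a,b,h)$. We can therefore read off $T_h(a,b)$ by firing the two transitions from the given marking. Once the table is known, $\Odd(h)$ is tested by trying all triples of columns. \qed
\end{proof}

\section{The logic with recursion: $\lcmu$}
\label{se:mu}

By Theorem~\ref{th:main}, the hhp-invariant logic $\lcmu$ of~\cite{BC} cannot be both decidable and complete. In this section we show that it is neither. Locality plays no role here.

A formula of $\lcmu$ is evaluated at a \emph{legal pair} $(C,\eta)$, that is, a configuration $C$ and an assignment $\eta$ of events to the free variables such that all these events and those of $C$ are pairwise consistent. The binder $(\vec x,\overline{\vec y}<\act a\,z)\,\psi$ chooses for $z$ an $\act a$-labelled event outside $C$. This event must lie above $\vec x$, be concurrent with $\vec y$, and be consistent with $C$ and with the other free variables of $\psi$. We write $(\act a\,z)$ when both tuples are empty. The modality $\ex z\psi$ requires $z$ to be enabled and evaluates $\psi$ after adding it to $C$. There are also the constant $\mathsf T$, Boolean connectives, and fixpoints $\mu X(\vec x).\psi$, where $\vec x$ lists the free variables of $\psi$.

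\begin{proposition}[undecidability]
  Model checking $\lcmu$ is undecidable on the net with one marked place and one $\act a$-labelled transition looping on it.
\end{proposition}

\begin{proof}
  The unfolding is a chain $e_0<e_1<\cdots$. At the empty configuration, $\ex x\mathsf T$ holds iff $x=e_0$, and
  \[ \mathit{next}(x,y)\ =\ \mu Y(x,y).\big(\ex x\ex y\mathsf T\ \lor\ (\act a\,z)\ex z\,Y(x,y)\big) \]
  holds iff $x=e_i$ and $y=e_{i+1}$ for some $i$.

  Represent the counter value $i$ by $e_i$, and write an equation for $X_q(x_1,\dots,x_r)$ for each control state $q$ of $U$. For halting $q$, the right-hand side is true. Otherwise it is a disjunction over the outcomes of the zero tests. Each disjunct checks its outcome and binds a variable $y_c$ for each counter to be changed. It requires $\mathit{next}(x_c,y_c)$ for an increment and $\mathit{next}(y_c,x_c)$ for a decrement, and calls the next state on the updated tuple.

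  These calls are positive and are not under an execution modality. So, at the empty configuration, the least solution describes the terminating snapshots. By Beki\'c's principle it is expressed by nested least fixpoints, where tautologies $\ex x\mathsf T\lor\neg\ex x\mathsf T$ supply any missing free variables. Every $e_i$ is definable from the zero test and $\mathit{next}$. Hence we can compute a closed formula which holds iff $v_{m,n}$ is terminating. \qed
\end{proof}

\begin{proposition}[incompleteness]
  There is an FO sentence which is hhp-invariant on all \pes s and is not equivalent, on free-choice nets, to any closed formula of $\lcmu$.
\end{proposition}

\begin{proof}
  Let $D(x,z)$ be the guarded formula stating that $x$ and $z$ are immediate causes of a common $\act d$-labelled event. Let $\chi$ state that there are events $t$, $x$, $y$, labelled $\act t$, $\act a$, $\act b$, such that
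  \[ x\cons t\ \land\ y\cons t\ \land\ \forall z\le t.\ (D(x,z)\leftrightarrow D(y,z)). \]
  Given witnesses and an hhp-bisimulation, match $\cause t$ and extend this match separately to $\cause{t,x}$ and to $\cause{t,y}$. By restriction and Lemma~\ref{le:transfer}, the truth values of $D(x,z)$ and $D(y,z)$ are preserved for all $z\le t$. Thus $\chi$ is invariant.

  For families $\mathcal A,\mathcal B$ of subsets of $\{1,\dots,n\}$, define $\mathcal F(\mathcal A,\mathcal B)$ as follows. It has a chain $z_1<\dots<z_n<t$, labelled $\act c,\dots,\act c,\act t$. It has one cell without prerequisites, whose events are $x_S$ for $S\in\mathcal A$, labelled $\act a$, and $y_S$ for $S\in\mathcal B$, labelled $\act b$. For each of these events and each $i\in S$, there is a $\act d$-labelled event requiring it and $z_i$. This finite {\pes} is the unfolding of a free-choice net, built as in Appendix~\ref{app:nets} without folding. It satisfies $\chi$ iff $\mathcal A\cap\mathcal B\ne\emptyset$.

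  Suppose that $\chi$ is expressible, and let $\psi$ be a formula in positive form expressing $\neg\chi$. On a finite {\pes}, $\psi$ denotes a nested system of Boolean fixpoint equations, so it is evaluated by the usual parity game, which is positionally determined~\cite{EJ}. A position is a subformula with a legal pair for it, and its owner and priority depend only on the subformula.

  Call a position \emph{common} if it mentions only events of the chain. There are $n^{O(1)}$ of these. By legality, any other position lies either on the \emph{$\mathcal A$-side}, mentioning an event $\ge x_S$, or on the \emph{$\mathcal B$-side}, mentioning an event $\ge y_S$, but not on both. No move joins the two sides, because a newly bound event is consistent with all the events of the current position. The moves into, within and out of each side depend only on the corresponding family.

  For each $\mathcal A$, with complement $\overline{\mathcal A}$, fix a positional winning strategy $\sigma_{\mathcal A}$ for the verifier on $\mathcal F(\mathcal A,\overline{\mathcal A})$. Its \emph{summary} records:
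  \begin{itemize}
  \item the common positions reachable under $\sigma_{\mathcal A}$;
  \item for each of these owned by the verifier, the common position or the side to which she moves;
  \item for each side, the triples $(u,p,u')$ such that an excursion through that side, following $\sigma_{\mathcal A}$, leads from the reachable common position $u$ to the common position $u'$ with maximal priority $p$.
  \end{itemize}
  There are $2^{n^{O(1)}}$ summaries and $2^{2^n}$ families. For large $n$, two families $\mathcal A\not\subseteq\mathcal A'$ have the same summary.

  On $\mathcal F(\mathcal A,\overline{\mathcal A'})$, let the verifier follow this summary at common positions, use $\sigma_{\mathcal A}$ to enter and traverse the $\mathcal A$-side, and use $\sigma_{\mathcal A'}$ for the $\mathcal B$-side. In a resulting play, every completed excursion can be replaced by an excursion of $\sigma_{\mathcal A}$ with the same ends and the same maximal priority. So all common positions visited are reachable under both strategies, and a play visiting common positions infinitely often is won. Any other play is finally stuck at a common position of the opponent, or has a tail on one side which is also the tail of a play of $\sigma_{\mathcal A}$ or $\sigma_{\mathcal A'}$. It is won as well. Thus $\psi$ holds although $\mathcal A\cap\overline{\mathcal A'}\neq\emptyset$, a contradiction. \qed
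\end{proof}

\section{Conclusions: related and future work}
\label{se:conclude}

We have shown that, on free-choice nets and on trace-labelled nets, a logic for hhp-bisimilarity must give up either decidable model checking or some invariant first-order property. Among the decidable logics for this equivalence there is thus no counterpart of CTL$^*$ or of the $\mu$-calculus. There is not even a most expressive one, since adding $\varphi_m$ as a new sentence preserves both decidability and invariance.

The closest earlier result is the undecidability of hhp-bisimilarity, due to Jurdzi\'nski, Nielsen and Srba~\cite{JNS}. We borrow from them the idea of moving through a grid of independent chains by backtracking, while concurrent events hold neighbouring positions. Undecidability of an equivalence does not in itself prevent a decidable logic from characterising it, as $\lc$ shows. The new ingredient is a difference between systems which one fixed first-order sentence detects in \emph{every} equivalent local system, but which a bisimulation detects only at the end of a computation. The two tables are in the spirit of the pebble game constructions of finite model theory~\cite{CFI}.

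Our construction also shows that hhp-bisimilarity is undecidable on every admissible class: if $m$ halts on $n$, the guarded sentence in the proof of Proposition~\ref{pr:inv} separates the two nets. Mukund~\cite{Muk} stated a decidability result for trace-labelled systems, which therefore cannot apply to the class of Definition~\ref{de:local}. On this border, see also Fr\"oschle~\cite{Fro}.

On the logical side, Baldan and Padoan~\cite{BP} proved that model checking is decidable for the fixpoint logic of hp-bisimilarity, and its satisfiability problem is studied in~\cite{BCP}. Logics for hhp-bisimilarity are further investigated in~\cite{PU,BC2,BEM}; the last of these uses a different locality condition on conflicts between equally labelled events. Our guarded formulae are an instance of clique-guarded quantification~\cite{ABN,Gra}, with consistency as the guard, and Lemma~\ref{le:transfer} is the standard invariance argument. Guarded bisimulation on finite relational structures does have a logic capturing polynomial time~\cite{BGO}. That result and Otto's rely on canonical representatives, as does Proposition~\ref{pr:canon}. The lower bound for $\lcmu$ combines the fooling set argument for set disjointness~\cite{KN} with strategy summaries like those of~\cite{Obd}.

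Two questions remain. The first is whether Theorem~\ref{th:main} holds for the class of all safe nets. Invariance on this class is a stronger requirement on a sentence, and Lemma~\ref{le:tables} uses locality. The second concerns hp-bisimilarity. The complete logic given by Proposition~\ref{pr:canon} is an abstract one, and it would be valuable to have a modal presentation of its invariant first-order properties.

\appendix

\section{Folding the structures into finite nets}
\label{app:nets}

We prove Lemma~\ref{le:nets}.

\paragraph{The trace alphabet.}
The \emph{sort} of a probe is its label without the bit and the name; the sort of any other event is its label. Declare two labels dependent if their sorts are equal, or if in some $\E^j_{m,n}$ an event of one sort is a prerequisite of an event of the other. Immediate causes are prerequisites, and minimal conflicts occur within a cell. So it suffices to check that events with dependent labels are never concurrent.

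Two steps of one counter are comparable. An event of $Y^c_i$ is below or in conflict with every step and every switch event of counter $c$ with index at least $i+2$. This covers switches of the same sort. It also shows that $X^c_{i+1}$ is the only step of counter $c$ concurrent with an event of $Y^c_i$, whereas the dependent step labels have residues $i$ and $i+2$. Distinct events of any other common sort are in conflict; for heads and probes this follows from Lemma~\ref{le:heads}.

Now consider a head in $H_v$ and an event of $Y^c_i$ with $i\equiv v_c \pmod 3$. If $i\le v_c$, the history of the head assigns a value to $Y^c_i$, so the event is below the head or in conflict with it. If $i>v_c$, the event is above $(Y^c_{v_c},\off)$, hence in conflict with the head. In the remaining cases the prerequisite is an arbiter event, an $\act a$-event, a $\act b$-event or a head, and every other event of its sort is in conflict with it.

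\paragraph{The net.}
Let $t=\max(m,n)+2$. Call two indices \emph{similar} if they are equal, or if both are at least $t$ and they are congruent modulo $3$. Two steps, or two switches, of the same counter are similar if their indices are. Two head cells are similar if they have the same control state and similar counter values. Two probes are similar if they have the same $\alpha$ and $\beta$ and their heads have the same value in similar cells. Any other cell is similar only to itself. There are $O(t^r)$ classes. Similar cells have the same values, the same labels and the same number of prerequisites.

For each class $K$, the net has a place $(K,l)$ for each position $l$ in the list of prerequisites. If this list is empty, $K$ has instead a single place, and these are the only initially marked places. There is a transition for each value of $K$, whose preset consists of all the places of $K$. The net is therefore free-choice.

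An event is a \emph{producer} of $(K,l)$ if it is the $l$-th prerequisite of some cell in $K$. The transition corresponding to an event has the label of the event, and its postset consists of the places of which the event is a producer. By the choice of $t$, this does not depend on the representative event.

\paragraph{The unfolding.}
Let $C$ be a configuration. A producer of $(K,l)$ in $C$ is \emph{used} if it is the $l$-th prerequisite of an event of $C$ whose cell lies in $K$.

Suppose that $K$ is a class of head cells or of probes. The configuration $C$ contains at most one event $(Y^c_i,\on)$ for each counter and each residue of $i$, and at most one head of each kind. Hence it contains at most one producer of each place of $K$, and at most one event from $K$. If every place of $K$ has a producer in $C$, these producers are the prerequisites of a unique cell in $K$.

Suppose that $K$ is a class of steps or switches. Each producer of $(K,l)$ is a prerequisite of only one cell in $K$. The next producer, whose index is larger by three, lies above an event of that cell. So all producers in $C$ but the last are used. If both places of a class of steps have unused producers $X^c_i$ and $(Y^c_k,\off)$, then $i$ is the largest index of a step of counter $c$ in $C$, and $i\in\{k,k+1\}$. Since $i+1\equiv k+2\pmod 3$, we get $i=k+1$. The two producers are thus the prerequisites of the same cell $X^c_{i+1}$.

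In all cases, a producer is used at most once for each place, and each place has at most one unused producer. Moreover, all places of $K$ have an unused producer exactly when some cell of $K$ has its prerequisites in $C$ and none of its events in $C$, and this cell is unique.

By induction on firing sequences, the marking corresponding to $C$ consists of the places with an unused producer and the initial places not yet consumed. So the net is safe, its enabled transitions correspond bijectively to the events enabled at $C$, and each event with prerequisites consumes exactly the tokens which they produced. Hence the unfolding is $\E^j_{m,n}$.

Finally, let $i$ be the largest index of a step of counter $c$ in $C$, or $0$ if there is none. The switches with index at most $i-2$ are off and used, and those with index above $i$ have not occurred. A reachable marking is therefore determined by the classes of these $r$ indices and by a bounded amount of further information. There are $O(t^r)$ reachable markings, and the reachability graph can be computed in polynomial time. \qed

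\end{document}
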